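# The computational price of adaptation in statistical inverse problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanchard, Hoffmann and Reiß asked whether an iterative method can adapt to unknown smoothness while doing no more work than an oracle. We answer this for all randomised algorithms that access the operator through matrix–vector products. For singular values of order $i^{-p}$ in dimension $D$, we determine the number of products needed, with and without knowledge of the smoothness, up to constant factors. Adaptation is free for $p\le 1/2$. For $p>1/2$ it has a price that is polynomial in $D$, and every adaptive algorithm pays it even on pure noise. The optimal cost is attained by a new stopping rule, which satisfies the classical oracle inequality with no dimension-dependent remainder.

## 1. Problem and results

### 1.1 Setting

Fix $p>0$ and $C_A>1$. Let $\mathcal A$ be the set of $D\times D$ matrices whose ordered singular values satisfy
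$$C_A^{-1}i^{-p}\le\lambda_i\le C_Ai^{-p},\qquad 1\le i\le D .$$
We observe $Y=A\mu+\delta\xi$, where $A\in\mathcal A$ and $\xi\sim N(0,I_D)$. An *instance* is a pair $(A,\mu)$ with a fixed singular value decomposition (SVD) of $A$. The coefficients of $\mu$ in the right singular basis are $\mu_i$.

An *algorithm* knows $Y,\delta,D,p,C_A$ and may be randomised. It accesses $A$ only through products $Av$ and $A^\top v$, where $v$ may depend on everything seen so far. It stops after a data-dependent number $N$ of products and returns $\hat\mu$. This covers truncated SVD computed by power or Lanczos iterations, Landweber iteration, and conjugate gradients, with any stopping or selection rule computed from such products.

For $\beta>0$ and real $m\in[1,D]$, let $\Theta(\beta,m)$ be the set of instances with
$$\sum_i i^{2\beta}\mu_i^2\le R^2:=\delta^2m^{2\beta+2p+1}.$$
This is the Sobolev ball of [1], indexed by its optimal truncation level $m$. Its minimax risk is of order $\delta^2m^{2p+1}$.

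An algorithm is **$C_0$-optimal on $\Theta(\beta,m)$** if $\mathbb E\|\hat\mu-\mu\|^2\le C_0\delta^2m^{2p+1}$ there. It is **$C_0$-adaptive** if on every instance
$$\mathbb E\|\hat\mu-\mu\|^2\le C_0\mathcal R^*,\qquad \mathcal R^*=\min_{1\le k\le D}\Big(\sum_{i>k}\mu_i^2+\delta^2\sum_{i\le k}\lambda_i^{-2}\Big).$$
Taking $k=\lceil m\rceil$ shows that a $C_0$-adaptive algorithm is $CC_0$-optimal on every ball, with $C=C(p,C_A)$.

### 1.2 Previous results

Blanchard, Hoffmann and Reiß [1] studied truncated SVD with stopping rules that see the computed coefficients and the residual norm. They showed that such rules can adapt exactly when $m\gtrsim\sqrt D$. Their two-step procedure is adaptive and computes of order $\max(m,\sqrt D\log D)$ singular vectors. The same $\sqrt D$ restriction appears for Landweber iteration [2] and, in the work of Hucker and Reiß [3], for conjugate gradients.

Following Blanchard and Mathé [4], Stankewitz [5] smoothed the residual by $(AA^\top)^{\alpha/2}$. He obtained an oracle inequality free of $D$ for $1/4<\alpha p<1/2$. If $\alpha$ can be an integer, which forces $p<1/2$, the smoothed residual is cheap to compute. Otherwise it involves a fractional matrix power, whose cost is not counted. Celisse and Wahl [6] use smoothed residuals in kernel regression and adapt over ranges of smoothness. Recent optimal stopping results for stochastic gradient descent [7] concern deterministic noise.

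The lower bounds in [1, 5] concern particular families of stopping rules. Lower bounds against all randomised matrix–vector algorithms are known for noiseless problems, including linear systems [8, 9] and rank detection [10]. Iteration counts for conjugate gradients under polynomial spectral decay, without white noise, go back to Nemirovskii and Polyak; see [11, Chapter 7] and [12].

To my knowledge, no lower bound on the cost of adaptation was known for general algorithms, and no adaptive method was known to have optimal cost.

### 1.3 New results

Put $M_*=m$ if $p\le1/2$. If $p>1/2$, put
$$M_*=\max\Big\{m,\ \big(m^{2\beta+2p+1}D^{p-1/2}\big)^{\frac1{2\beta+4p}},\ D^{\frac{2p-1}{4p-1}}\Big\}.$$
In all cases $m\le M_*\le\max(m,\sqrt D)$.

**Theorem 1 (an adaptive algorithm).** There is a $C$-adaptive algorithm, with $C=C(p,C_A)$, such that for all $\beta>0$ and $m\in[1,D]$,
$$\sup_{\Theta(\beta,m)}\mathbb EN\le C(p,C_A,\beta)\,M_*^{p/(p+1)}.$$

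**Theorem 2 (known smoothness).**

(a) Given $m$, there is an algorithm that is $C(p,C_A)$-optimal on $\Theta(\beta,m)$ and has $\mathbb EN\le C(p,C_A,\beta)\,m^{p/(p+1)}$ there.

(b) Every algorithm that is $C_0$-optimal on $\Theta(\beta,m)$ has $\sup_{\Theta(\beta,m)}\mathbb EN\ge c\,m^{p/(p+1)}-1$, where $c=c(p,C_A,\beta,C_0)>0$.

**Theorem 3 (the price of adapting to two balls).** Let $p>1/2$ and $\beta,\beta_0>0$. There is $c=c(p,C_A,\beta,\beta_0,C_0)\in(0,1]$ with the following property. Let $\bar\beta\ge\beta_0$ and $1\le m\le\bar m\le c\sqrt D$, and put
$$M_1=\big(m^{2\beta+2p+1}\bar m^{2p-1}\big)^{\frac1{2\beta+4p}},\qquad M_2=\bar m^{\frac{4p-2}{4p-1}}.$$
Every algorithm that is $C_0$-optimal on both $\Theta(\beta,m)$ and $\Theta(\bar\beta,\bar m)$ satisfies
$$\sup_{\Theta(\beta,m)}\mathbb EN\ge cM_1^{p/(p+1)}-1,\qquad \sup_{A\in\mathcal A,\ \mu=0}\mathbb EN\ge cM_2^{p/(p+1)}-1 .$$

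**Corollary 4 (the complexity of adaptation).** For every $p>0$ and every sufficiently large $C_0$,
$$\inf_{C_0\text{-adaptive algorithms}}\ \sup_{\Theta(\beta,m)}\ (1+\mathbb EN)\ \asymp\ M_*^{p/(p+1)},$$
with constants independent of $m$, $D$ and $\delta$.

*Proof.* The upper bound is Theorem 1. If $p\le 1/2$ or $m>c\sqrt D$, then $M_*\asymp m$ and Theorem 2(b) applies. Otherwise use Theorem 3 with $\bar\beta=\beta_0=1$ and $\bar m=c\sqrt D$. ∎

So adaptation costs more than a constant factor exactly when $p>1/2$ and $m\ll\sqrt D$. For $p>1/2$, the worst-case cost on pure noise is of order
$$D^{\frac{p(2p-1)}{(p+1)(4p-1)}}.$$
This exponent vanishes at $p=1/2$. It tends to $1/2$, the exponent in [1], as $p\to\infty$.

For example, take $p=1$, $R=1$ and the discretisation $D\asymp\delta^{-2/3}$ discussed in [1].

| | $\beta<3/2$ | $3/2\le\beta\le13/4$ | $\beta>13/4$ |
|---|---|---|---|
| Optimal number of products, $\beta$ known | $\delta^{-1/(2\beta+3)}$ | $\delta^{-1/(2\beta+3)}$ | $\delta^{-1/(2\beta+3)}$ |
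| Optimal number of products, adaptive | $\delta^{-1/(2\beta+3)}$ | $\delta^{-7/(12\beta+24)}$ | $\delta^{-1/9}$ |
| Singular vectors in the two-step method of [1] | $\delta^{-2/(2\beta+3)}$ | $\delta^{-1/3}\log(1/\delta)$ | $\delta^{-1/3}\log(1/\delta)$ |

**Scope.** As usual in query complexity, arithmetic is exact and only products are counted. The lower bounds are worst-case over $\mathcal A$, and $C_A$ may be arbitrarily close to $1$. They do not apply to methods that read the entries of $A$ directly.

**Notation.** By rescaling we take $\delta=1$. Write $S=AA^\top$, $x_i=\lambda_i^2$ and $\theta_i=\lambda_i\mu_i$. In the left singular basis, $Y_i=\theta_i+\xi_i$. Sums over coefficients are restricted to $i\le D$. Constants in $\lesssim$ and $\asymp$ depend on $p$, $C_A$ and any subscripts.

## 2. Computing functions of $S$

A *bracket* for a continuous function $f$ is a pair of polynomials $(P,Q)$ with $|f-P|\le Q$ on $[0,C_A^2]$. For every vector $z$,
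$$|z^\top(f-P)(S)z|\le z^\top Q(S)z,\qquad \|A^\top(f-P)(S)z\|^2\le z^\top SQ(S)^2z. \tag{1}$$
If the degrees are at most $K$, the right-hand sides can be evaluated from $z,Sz,\dots,S^{K+1}z$.

To *compute* $z^\top f(S)z$ or $A^\top f(S)z$ to a given tolerance, we extend this sequence until some bracket makes the corresponding bound in (1) strictly smaller than the tolerance. We then use $P$ in place of $f$. This is the principle behind moment and quadrature bounds [13].

The search for a bracket is a convex problem involving only the numbers $z^\top S^kz$. The process terminates by Weierstrass's theorem. Taking the first admissible bracket with rational coefficients makes the choice measurable. We store and reuse the sequence, so the cost is determined by the *largest* degree used.

Fix an even Schwartz function $\Phi$ with $0\le\Phi\le1=\Phi(0)$, with $\Phi\ge1/2$ on $[-C_A,C_A]$, and with Fourier transform supported in $[-1,1]$. The squared characteristic function of a smooth even density with small support will do.

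**Lemma 5.** Let $M,q\ge1$, and let $f(x)=\int_{-M^p}^{M^p}\cos(\omega\sqrt x)\,\nu(d\omega)$ for a finite signed measure $\nu$. Then $f$ has a bracket of degree $\lesssim_qM^{p/(p+1)}$ with $Q(x_i)\lesssim_q\|\nu\|(Mi)^{-q}$ for all $i$.

*Proof.* Induction and integration by parts give, for $r\ge1$,
$$\frac{d^r}{dx^r}\cos\sqrt x=\frac{(-1)^r}{2^{2r-1}(r-1)!}\int_0^1(1-u^2)^{r-1}\cos(u\sqrt x)\,du .$$
The modulus is largest at $x=0$, where it equals $r!/(2r)!$. Hence $|f^{(r)}|/r!\le\|\nu\|M^{2pr}/(2r)!$ on $[0,\infty)$.

Take
$$\ell=\lceil q/(2p)\rceil,\qquad k=\big\lceil(e^{p+2}C_AM^p)^{1/(p+1)}\big\rceil,\qquad r=2k+\ell .$$
Let $P$ be the Hermite interpolant of $f$ with an $\ell$-fold node at $0$ and double nodes at $x_1,\dots,x_k$. Here $x_j=0$ for $j>D$, and multiplicities add when nodes coincide. By the interpolation error formula, $(P,Q)$ is a bracket for
$$Q(x)=\|\nu\|\frac{M^{2pr}}{(2r)!}\,x^\ell\prod_{j\le k}(x-x_j)^2 .$$

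For $i\le k$ we have $Q(x_i)=0$. For $i>k$ the product is at most $C_A^{4k}(k!)^{-4p}$. Since $(2r)!\ge(k!)^4$ and $k!\ge(k/e)^k$,
$$Q(x_i)\le\|\nu\|(M^{2p}x_i)^\ell\big(C_AM^p(e/k)^{p+1}\big)^{4k}\le\|\nu\|(M^{2p}x_i)^\ell e^{-4k}\lesssim_q\|\nu\|(Mi)^{-q}.\qquad∎$$

**Lemma 6.** Let $F$ be smooth on $[0,\infty)$, zero near $0$, and equal to $0$ or to $1/y$ for large $y$. Let $1\le j\le M$ and $q\ge1$. Then $x\mapsto F(j^{2p}x)$ has a bracket of degree $\lesssim_{q}M^{p/(p+1)}$ with
$$Q(x_i)\lesssim_{q,F}(j/M)^q\min(i/j,\,j/i)^q\qquad\text{for all }i. \tag{2}$$

*Proof.* Constants here may depend on $q$ and $F$. Choose integers $\ell$ and $r\ge2$ with $2p\ell\ge q$ and $pr\ge2p\ell+q$. The function $H(s)=s^{-2\ell}F(s^2)$ is smooth and even, and $|H^{(k)}(s)|\lesssim(1+|s|)^{-k-2}$ for $k\le r$. In particular $\widehat H$ is integrable.

Let $\varphi$ be an even Schwartz function whose Fourier transform is supported in $[-1,1]$ and equals $1$ near $0$. It has integral $1$, and all its higher moments vanish. Put
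$$T=(M/j)^p,\qquad H_T(s)=\int H(s-u/T)\varphi(u)\,du,\qquad E=(1+|\cdot|)^{-r}*\Phi .$$
Taylor's formula and the inequality $1+|s|\le(1+|s-u|)(1+|u|)$ give
$$E(s)\asymp(1+|s|)^{-r},\qquad |H-H_T|\le CT^{-r}E .$$

The Fourier transforms of $H_T$ and $E$ are supported in $[-T,T]$ and are bounded in $L^1$ uniformly in $T$. So Lemma 5 applies to $H_T(j^p\sqrt x)$ and to $E(j^p\sqrt x)$. Use it with exponent $q+2p\ell$, obtaining brackets $(P_1,Q_1)$ and $(P_2,Q_2)$. With $y=j^{2p}x$, the pair
$$P=y^\ell P_1,\qquad Q=y^\ell\big(Q_1+CT^{-r}(P_2+Q_2)\big)$$
is a bracket for $F(y)$.

At $x=x_i$ we have $\sqrt y\asymp(j/i)^p$, $y\lesssim M^{2p}$ and $P_2\le E(\sqrt y)+Q_2$. Therefore
$$Q(x_i)\lesssim T^{-r}y^\ell(1+\sqrt y)^{-r}+(Mi)^{-q}.$$
Both terms satisfy (2). ∎

The brackets in these proofs depend on the unknown $x_i$. They serve only to bound the time at which the search succeeds.

## 3. The algorithm

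To stop at resolution $M$, it is enough to certify that $\sum_{i>M}\theta_i^2/i$ is bounded. The weight $1/i\asymp x_i^{1/(2p)}$ is the critical smoothing of [5]. For $p>1/2$ it is a fractional power of $x_i$ below $1$. We control it by interpolating between the two cheap weights $1$ and $x_i$.

### 3.1 Definition

Put
$$a=\max\big(1,\lfloor1/(2p)\rfloor\big),\qquad\kappa=\min\big(1,1/(2p)\big).$$
Then $4pa>1$ and $2pa\kappa\le1$. Define
$$f_M(x)=\Phi(M^p\sqrt x),\qquad g_M(x)=(M^{2p}x)^af_M(x).$$

Fix smooth functions $\psi,\chi:[0,\infty)\to[0,1]$ that vanish near $0$. Let $\psi$ have compact support and equal $1$ on $[C_A^{-2},4^pC_A^2]$. Let $\chi=1$ on $[C_A^{-2},\infty)$. There is an integer $L_0$, depending only on $p$ and $C_A$, such that:

- $\psi(j^{2p}x_i)=1$ for $j/2<i\le j$, and it vanishes unless $j/L_0<i\le L_0j$;
- $\chi(j^{2p}x_i)=1$ for $i\le j$, and it vanishes for $i>L_0j$.

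Draw one independent vector $\xi'\sim N(0,I_D)$. It centres the statistics, as in Girard's trace estimator [14].

**Step 1 (stop).** For $M=1,2,4,\dots$ compute, with error less than $1/2$ in each quadratic form,
$$U_M\approx Y^\top f_M(S)Y-\xi'^\top f_M(S)\xi',\qquad V_M\approx Y^\top g_M(S)Y-\xi'^\top g_M(S)\xi'.$$
Let $\hat M$ be the first $M$ for which $M\ge D$ or
$$\big(|U_M|+\sqrt D\big)^{1-\kappa}\big(|V_M|+\sqrt M\big)^{\kappa}\le M. \tag{3}$$

**Step 2 (select).** For dyadic $j\le\hat M$ compute $W_j\approx Y^\top\psi(j^{2p}S)Y$ with error less than $j$. Let $\hat m$ be the largest such $j$ with $W_j>(8L_0+3)j$, or $1$ if there is none.

**Step 3 (estimate).** Return $\hat\mu\approx A^\top S^{-1}\chi(\hat m^{2p}S)Y$ with squared error less than $\hat m^{2p+1}$.

For $p>1/2$, rule (3) is a discrepancy principle for a geometric mean of two centred residuals: that of $A\mu=Y$ and that of the normal equation. Stopping first and selecting afterwards follows [1]. Step 2 is a blockwise rule of Lepski type.

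### 3.2 Fluctuations

Let $0\le w_i\lesssim1$ be deterministic. Put $t=\sum w_i\theta_i^2$ and $\varepsilon_i=\xi_i^2-\xi_i'^2$. Then
$$\sum w_i(Y_i^2-\xi_i'^2)-t=2\sqrt t\,\mathcal N+\sum w_i\varepsilon_i,$$
where $\mathcal N$ is a centred Gaussian variable with bounded variance. We have $2\sqrt t|\mathcal N|\le t/2+2\mathcal N^2$. By the Marcinkiewicz–Zygmund inequality, $\sum w_i\varepsilon_i$ has $L^q$ norm $\lesssim_q(\sum w_i^2)^{1/2}$.

Set $u_M=\sum f_M(x_i)\theta_i^2$ and $v_M=\sum g_M(x_i)\theta_i^2$. We have $g_M(x_i)\lesssim\min(1,(M/i)^{2pa})$ and $4pa>1$, so $\sum g_M(x_i)^2\lesssim M$. Hence
$$|V_M-v_M|\le v_M/2+\zeta_M\sqrt M, \tag{4}$$
where $\zeta_M\ge1$ and $\mathbb E\zeta_M^q\lesssim_q1$ for all $q$.

For $p>1/2$ we also have $1-f_M(x_i)\lesssim\min(1,(M/i)^{2p})$, so $\sum(1-f_M(x_i))^2\lesssim M$. Write
$$\sum f_M(x_i)\varepsilon_i=\sum\varepsilon_i-\sum(1-f_M(x_i))\varepsilon_i .$$
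The first sum on the right does not depend on $M$ and has $L^q$ norm $\lesssim_q\sqrt D$. The second sum and the term $\mathcal N^2$ have $L^q$ norm $\lesssim_q\sqrt M$. These bounds add up to $O(\sqrt D)$ over dyadic $M<2D$. Thus a single variable $Z\ge1$, with $\mathbb EZ^q\lesssim_q1$, satisfies
$$|U_M-u_M|\le u_M/2+Z\sqrt D\qquad\text{for all dyadic }M<2D. \tag{5}$$
For $p\le1/2$ we have $\kappa=1$, so $U_M$ plays no role. In that case set $Z=1$, and read $0^0$ as $1$.

Finally put $\Xi=1+\sup_jj^{-1}\sum_{i\le j}(\xi_i^2+\xi_i'^2)$. Doob's inequality for reversed martingales gives $\mathbb E\,\Xi^q\lesssim_q1$.

### 3.3 The rule does not stop too early

**Lemma 7.** Let $\Gamma_M=\sum_{i>M}\theta_i^2/i$. On every instance, $\mathbb E\Gamma_{\hat M}\lesssim1$.

*Proof.* Put $b_M=\sum_{i>M}\theta_i^2$. For $i>M$ we have $f_M(x_i)\ge1/2$ and $M/i\lesssim g_M(x_i)^\kappa$. So $b_M\le2u_M$, and Hölder's inequality gives
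$$M\Gamma_M\lesssim b_M^{1-\kappa}v_M^\kappa .$$

Let $\eta_M=b_M^{1-\kappa}M^{\kappa/2-1}$. This sequence is deterministic, and $\eta_{2M}\le\eta_M/\sqrt2$. Hence $\sum_M\min(\eta_M,1/\eta_M)\lesssim1$, the sum being over dyadic $M$.

Suppose that (3) holds at $M$. By (5), $b_M^{1-\kappa}(|V_M|+\sqrt M)^\kappa\lesssim ZM$. By (4), $v_M\le2|V_M|+2\zeta_M\sqrt M$. It follows that
$$\eta_M\lesssim Z,\qquad \Gamma_M\lesssim Z+\zeta_M\eta_M\lesssim Z+Z^2\zeta_M\min(\eta_M,1/\eta_M).$$
Since $\Gamma_M=0$ for $M\ge D$, we always have
$$\Gamma_{\hat M}\lesssim Z+Z^2\sum_M\zeta_M\min(\eta_M,1/\eta_M).$$
Take expectations and use the Cauchy–Schwarz inequality. ∎

### 3.4 The oracle inequality

Let $k$ attain the minimum in $\mathcal R^*$. Then $k^{2p+1}+\sum_{i>k}\mu_i^2\lesssim\mathcal R^*$. The vector approximated in Step 3 has coordinates $\chi(\hat m^{2p}x_i)Y_i/\lambda_i$. Therefore
$$\|\hat\mu-\mu\|^2\lesssim\Xi\,\hat m^{2p+1}+\sum_{i>\hat m}\mu_i^2. \tag{6}$$

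*First term.* Let $j_0$ be the largest dyadic $j$ with $\sum_{i\le L_0j}\xi_i^2>4L_0j$, or $1$ if there is none. The Chernoff bound $\mathbb P(\chi_d^2>4d)\le e^{-d/2}$ shows that all moments of $j_0$ are bounded.

Suppose that $\hat m>\max(j_0,L_0k)$, and let $I=(\hat m/L_0,L_0\hat m]$. Step 2 gives $\sum_IY_i^2>(8L_0+2)\hat m$. Since $Y_i^2\le2\theta_i^2+2\xi_i^2$, we get $\sum_I\theta_i^2>\hat m$. All indices in $I$ exceed $k$, so $\hat m^{2p+1}\lesssim\sum_{i>k}\mu_i^2$.

Thus in all cases $\hat m^{2p+1}\lesssim j_0^{2p+1}+\mathcal R^*$. As $\mathcal R^*\gtrsim1$, this gives $\mathbb E[\Xi\,\hat m^{2p+1}]\lesssim\mathcal R^*$.

*Second term.* For dyadic $j\in(\hat m,\hat M]$ we have $W_j\lesssim j$. Hence $\sum_{j/2<i\le j}\theta_i^2\lesssim\Xi j$, and so $\sum_{j/2<i\le j}\mu_i^2\lesssim\Xi j^{2p+1}$. Summing over these blocks with $j<2k$ gives
$$\sum_{\hat m<i\le\min(k,\hat M)}\mu_i^2\lesssim\Xi\, k^{2p+1}.$$
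Moreover $\sum_{\hat M<i\le k}\mu_i^2\lesssim k^{2p+1}\Gamma_{\hat M}$. By Lemma 7, $\mathbb E\sum_{i>\hat m}\mu_i^2\lesssim\mathcal R^*$.

This proves that the algorithm is adaptive.

### 3.5 The cost

Let the instance lie in $\Theta(\beta,m)$, and put $s=2\beta+2p$. Then $\sum i^s\theta_i^2\lesssim m^{s+1}$. In this subsection constants may depend on $\beta$.

*Size of $\hat M$.* Since $\Phi$ is a Schwartz function, $f_M(x_i)$ and $g_M(x_i)$ are $\lesssim(i/M)^s$. So $u_M,v_M\lesssim e_M:=m^{s+1}M^{-s}$. Define
$$\Psi(M)=M^{-1}(e_M+\sqrt D)^{1-\kappa}(e_M+\sqrt M)^\kappa .$$
By (4) and (5), failure of (3) implies $Z\zeta_M\Psi(M)\gtrsim1$.

We claim that $\Psi(M_*)\lesssim1$. We have $e_{M_*}\le M_*$, which settles the case $p\le1/2$. For $p>1/2$ it gives
$$\Psi(M_*)^{2p}\lesssim1+D^{p-1/2}\big(m^{s+1}M_*^{-s-2p}+M_*^{1/2-2p}\big)\le3,$$
by the definition of $M_*$.

The function $\sqrt M\,\Psi(M)$ is nonincreasing. So Markov's inequality with sixth moments gives $\mathbb P(\hat M>M)\lesssim(M_*/M)^3$ for dyadic $M\ge M_*$. Therefore
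$$\mathbb E\hat M^2\lesssim M_*^2. \tag{7}$$

*Degree of the brackets.* Put $q=2s+2$ and $M=C'\,\Xi\,(\hat M+m)$, where $C'$ is a large constant. Let $z\in\{Y,\xi'\}$, let $j\le\hat M$, and let $Q$ satisfy (2). Bound $\min(i/j,j/i)^q$ by $(i/j)^s$ for the signal and by $\min(1,(j/i)^2)$ for the noise. This gives
$$z^\top Q(S)z\lesssim(j/M)^q\big(m^{s+1}j^{-s}+\Xi j\big)\le j\,\frac{m+\Xi j}{M}\le\frac j{C'}. \tag{8}$$
For large $C'$, this meets every tolerance in the algorithm:

- In Step 1, Lemma 5 applies with this $M$ to $f_{M'}$ and $g_{M'}$ for all $M'\le\hat M$. It gives (2) with $j=1$.
- In Step 2, apply Lemma 6 with $F=\psi$.
- In Step 3, apply Lemma 6 with $F(y)=\chi(y)/y$ and $j=\hat m$, and multiply the bracket by $j^{2p}$. By (2), $j^{2p}x_iQ(x_i)\lesssim1$. So the bound in (1) is $j^{4p}\sum x_iQ(x_i)^2Y_i^2\lesssim j^{2p+1}/C'$.

Only the two sequences $(S^kY)_k$ and $(S^k\xi')_k$ are generated. Hence $N\lesssim\big(\Xi(\hat M+m)\big)^{p/(p+1)}$. Jensen's inequality, the Cauchy–Schwarz inequality and (7) complete the proof of **Theorem 1**.

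For **Theorem 2(a)**, run only Step 3, with $\hat m=\hat M=\lceil m\rceil$. The risk bound follows from (6) and the cost bound from (8). ∎

## 4. Lower bounds

We build a small random matrix $G$ into $A$. If $G$ is singular, the data contain a signal that must be recovered. If $G$ is regular, the same data have a different explanation. A fast optimal algorithm would therefore decide whether $G$ is singular, which is hard.

### 4.1 A hidden kernel

The next lemma uses the Wishart argument of [8, 10].

**Lemma 8.** There are absolute constants $\Lambda$ and $n_0$ with the following property. For $n\ge n_0$ there are two laws on $4n\times n$ matrices $G$, called *regular* and *singular*, such that:

(a) For any algorithm using at most $n/10$ products with $G$ or $G^\top$, the two output laws are within total variation distance $1/2$.

(b) Write $G=[g\ \ G']$ with first column $g$, and put $h=(G')^+g$ and $\Delta=\|g-G'h\|$. With probability at least $0.99$,
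$$\|G\|\le\Lambda n,\qquad\sigma_{\min}(G')\ge1/\Lambda,\qquad1+\|h\|^2\le\Lambda n,$$
and in addition
$$\text{regular case: }\ \Delta^2\ge n/\Lambda;\qquad\text{singular case: }\ \Delta=0,\quad 1+\|h\|^2\ge n/\Lambda .$$

We call $G$ *good* when the conclusions of (b) hold.

*Proof.* Let $\nu=n$ in the regular case and $\nu=n-1$ in the singular case. Let $X$ and $Z$ be independent standard Gaussian matrices of sizes $\nu\times n$ and $\nu\times4n$. Put $G=Z^\top X$.

(a) A product with $G$ or $G^\top$ can be read from one product with $W=[X\ Z]^\top[X\ Z]$, a Wishart matrix with $\nu$ degrees of freedom. By rotation invariance, we may take the first query to be the first coordinate vector. One step of Bartlett's decomposition gives
$$W=\begin{pmatrix}b&\sqrt b\,\zeta^\top\\ \sqrt b\,\zeta&\zeta\zeta^\top+W'\end{pmatrix}.$$
Here $b\sim\chi^2_\nu$, $\zeta$ is standard Gaussian, $W'$ is Wishart with $\nu-1$ degrees of freedom, and the three are independent. Given $(b,\zeta)$, each later product with $W$ needs one product with $W'$.

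By induction, the output after $k$ queries can be generated from independent variables $\chi^2_\nu,\dots,\chi^2_{\nu-k+1}$ by a random map that does not depend on $\nu$. The density ratio of $\chi^2_{d-1}$ to $\chi^2_d$ is proportional to $x^{-1/2}$. By Jensen's inequality, its second moment under $\chi_d^2$ is at most $d/(d-2)$. So the $\chi^2$-divergence between the output laws is at most
$$\prod_{i=0}^{k-1}\frac{n-i}{n-i-2}-1=\frac{n(n-1)}{(n-k)(n-k-1)}-1\le1$$
for $k\le n/10$ and large $n$. Now use $\mathrm{TV}\le\frac12\sqrt{\chi^2}$.

(b) For $k\le l$, the singular values of a $k\times l$ standard Gaussian matrix lie within $\sqrt k+t$ of $\sqrt l$ with probability at least $1-2e^{-t^2/2}$ [15]. So, with probability tending to one, those of $Z$ lie in $[\sqrt n/2,4\sqrt n]$ and $\|X\|\le3\sqrt n$. On this event $\|G\|\le12n$.

Write $X=[x\ \ X']$, and let $X''$ consist of the first $n-1$ rows of $X'$. The norm of a column of $X''^{-1}$ is the reciprocal of the distance from one row of $X''$ to the span of the others. That distance has the law of $|N(0,1)|$. By rotation invariance, $\|X''^{-1}\zeta\|^2=O_P(n)$ for an independent standard Gaussian $\zeta$.

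Given $X''$, the Paley–Zygmund inequality shows that $\|X''^{-1}\zeta\|^2\ge\frac12\|X''^{-1}\|_F^2$ with probability at least $1/12$. Hence $\|X''^{-1}\|_F^2=O_P(n)$. Since $G'^\top G'\succeq(n/4)X''^\top X''$, we obtain $\|(G')^+\|_F=O_P(1)$. Also,
$$\mathbb E\big[\|h\|^2\mid Z,X'\big]=\|(G')^+Z^\top\|_F^2=O_P(n),$$
so $\|h\|^2=O_P(n)$.

In the regular case, $\Delta\ge(\sqrt n/2)\operatorname{dist}(x,\operatorname{ran}X')$, and this distance has the law of $|N(0,1)|$.

In the singular case $X'$ is invertible, so $\Delta=0$. The vector $(1,-h)$ spans $\ker X$, which is a uniformly distributed line. Thus $\mathbb E(1+\|h\|^2)^{-1}=1/n$, and Markov's inequality finishes the proof. ∎

### 4.2 The hard operator

Small constants $c_1,c_2$, depending only on $p$ and $C_A$, will be fixed in Lemma 9. Take parameters
$$1\le M\le J\le K\le c_2D,\qquad n=\lfloor M^{p/(p+1)}\rfloor\ge n_0,\qquad\alpha=\sqrt n\,J^{-p}.$$
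Take integers $0\le L\le J$ and $0\le D_1\le2K$. Take $\gamma\in\mathbb R^L$ with
$$\|\gamma\|^2\lesssim n,\qquad\sum_ii^{-2p}\gamma_i^2\lesssim1. \tag{9}$$
Only the last part of the proof of Theorem 3 uses $L>0$.

For $(t,z,y)\in\mathbb R\times\mathbb R^{n-1}\times\mathbb R^L$, define
$$B(t,z,y)=\Big(\alpha t,\ \ M^{-p}(gt+G'z),\ \ \big(i^{-p}(y_i-\gamma_it)\big)_{i\le L},\ \ 0_{D_1}\Big).$$
Then put
$$\widetilde B=\begin{pmatrix}B&K^{-p}I\\-K^{-p}I&B^\top\end{pmatrix},\qquad A=c_1\widetilde B\oplus\operatorname{diag}(i^{-p})_{i\le D-D_0}.$$
The matrix $\widetilde B$ is square of size $D_0=5n+2L+D_1+1\le10K$, and
$$\widetilde B\widetilde B^\top=(BB^\top+K^{-2p}I)\oplus(B^\top B+K^{-2p}I). \tag{10}$$
A product with $A$ or $A^\top$ needs two products with $G$ or $G^\top$.

**Lemma 9.** The constants $c_1,c_2$ can be chosen so that $A\in\mathcal A$ whenever $G$ is good.

*Proof.* We have $nM^{-p}\le n^{-p}$. By this and (9), the first column of $B$ has norm $\lesssim1$. The other columns form two blocks: $\operatorname{diag}(i^{-p})$, and a block of rank $n-1$ and norm at most $\Lambda n^{-p}$. So for every $\sigma>0$, the number of singular values of $B$ that are at least $\sigma$ is $\lesssim\sigma^{-1/p}$. By (10) and $D_0\le10K$, the same holds for $\widetilde B$.

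Choose $c_1$ so that this count for $c_1\widetilde B$ is at most $(C_A^{1/p}-1)\sigma^{-1/p}$. The count for $A$ is then at most $(C_A/\sigma)^{1/p}$. This gives $\lambda_i\le C_Ai^{-p}$.

Choose $c_2<1/10$ with $c_2^p\le c_1$ and $(1-10c_2)^p\ge1/C_A$. For $i\le D-D_0$ we have $\lambda_i\ge i^{-p}$. For larger $i$, (10) gives $\lambda_i\ge D^{-p}\ge C_A^{-1}i^{-p}$. ∎

We regard the target space of $B$ as the first coordinates of $\mathbb R^D$. Let $e$ be the first coordinate vector and let $\rho>0$. Let $\vartheta=Bw$ be the orthogonal projection of $\rho e$ onto the range of $B$. Put
$$E_0=\rho^2(M/J)^{2p}.$$

**Lemma 10.** Let $G$ be good. Then $\sigma_{\min}(B)\gtrsim J^{-p}$ and $\|A^{-1}\vartheta\|\asymp\|w\|$.

In the singular case,
$$\vartheta=\rho e,\qquad\|w\|^2\asymp\rho^2J^{2p}. \tag{11}$$

In the regular case,
$$\|w\|^2\lesssim E_0M^{2p},\qquad\|\vartheta\|^2\lesssim E_0,\qquad\|B^\top\vartheta\|^2=nE_0M^{-2p}. \tag{12}$$
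If $G$ is regular and $L=0$, then also $\sigma_{\min}(B)\gtrsim M^{-p}$.

*Proof.* Put $\tilde\alpha^2=\alpha^2+M^{-2p}\Delta^2$. Then
$$\|B(t,z,y)\|^2=\tilde\alpha^2t^2+M^{-2p}\|G'(z+ht)\|^2+\sum_ii^{-2p}(y_i-\gamma_it)^2 .$$
If this is at most $1$, then $\|(t,z,y)\|\lesssim\sqrt n/\tilde\alpha+M^p+L^p$. We always have $\sqrt n/\tilde\alpha\le J^p$. In the regular case we have $\sqrt n/\tilde\alpha\lesssim M^p$. This proves both bounds on $\sigma_{\min}(B)$.

Next, $\|A^{-1}\vartheta\|^2=c_1^{-2}\vartheta^\top(BB^\top+K^{-2p}I)^{-1}\vartheta$, while $\|w\|^2=\vartheta^\top(BB^\top)^+\vartheta$. These are comparable because $K\ge J$.

Minimising $\|B(t,z,y)\|^2-2\rho\alpha t$ gives
$$w=\frac{\rho\alpha}{\tilde\alpha^2}\,(1,-h,\gamma),\qquad\|\vartheta\|^2=\frac{\rho^2\alpha^2}{\tilde\alpha^2},\qquad B^\top\vartheta=(\rho\alpha,0,0).$$
Now (11) and (12) follow from Lemma 8(b) and (9). ∎

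We will check membership of Sobolev balls as follows. Suppose that $A\mu$ lies in the span of left singular vectors with singular values $\gtrsim T^{-p}$. Then $\mu_i=0$ for $i>CT$, with $C=C(p,C_A)$. So for every $\beta$,
$$\sum_ii^{2\beta}\mu_i^2\le(CT)^{2\beta}\|\mu\|^2. \tag{13}$$

### 4.3 The reduction

A *rotation* of $(A,\mu)$ is an instance $(UAV^\top,V\mu)$ with $U,V$ orthogonal. The balls $\Theta(\beta,m)$ are invariant under rotations.

**Lemma 11.** Fix an algorithm, the parameters above, and $r>0$. Suppose that each good $G$ has a signal $\mu_G$ with the following properties.

1. The vector $A\mu_G$ is obtained from $\rho e$ by setting some coordinates to zero in an orthonormal eigenbasis of $AA^\top$. The fourth powers of the deleted coordinates sum to at most $10^{-4}$.
2. The risk is at most $r^2/100$ on every rotation of $(A,\mu_G)$.
3. For one type of $G$ (regular or singular) we have $\|\mu_G\|\le r$. For the other type we have $\|\mu_G\|\ge4r$.

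Then $\mathbb EN\ge n/2000$ on some rotation of some $(A,\mu_G)$ with $G$ good and regular.

*Proof.* Let $U,V$ be independent Haar orthogonal matrices. Fix a good $G$. We first compare the two inputs
$$\big(UAV^\top,\ U(\rho e+\xi)\big)\qquad\text{and}\qquad\big(UAV^\top,\ U(A\mu_G+\xi)\big). \tag{14}$$

Changing the signs of a pair of singular vectors leaves $A$ unchanged. By invariance of Haar measure, neither law changes if the coordinates of the mean vector in the eigenbasis receive independent random signs.

The $\chi^2$-divergence of $\frac12N(b,1)+\frac12N(-b,1)$ from $N(0,1)$ is $\cosh(b^2)-1\le e^{b^4/2}-1$. Taking products over the deleted coordinates, the laws in (14) are within total variation distance $\frac12(e^{10^{-4}/2}-1)^{1/2}<0.01$. This is Ingster's random-sign argument [16].

Suppose that the conclusion fails. Given access to $G$, run the algorithm on the first input in (14) for at most $n/20$ products. This uses at most $n/10$ products with $G$ or $G^\top$. Answer "regular" if the algorithm has stopped and $\|\hat\mu\|$ lies on the side of $2.5r$ that condition 3 assigns to regular matrices.

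Under the regular law, this answer is given with probability at least $0.96$. We lose $0.01$ for each of the following: $G$ is not good; the change of input in (14); $N>n/20$; and $\|\hat\mu-V\mu_G\|>r$. The last two bounds are Markov's inequality. Under the singular law, the answer is given with probability at most $0.03$. This contradicts Lemma 8(a). ∎

In each application below, $M$ is a fixed small multiple of $m$, $M_1$ or $M_2$. If $M^{p/(p+1)}<n_0$, the claimed bound is trivial for small $c$. So we assume $n\ge n_0$.

### 4.4 Proof of Theorem 2(b)

Take $L=D_1=0$, $K=\eta m$, $J=\epsilon K$ and $M=\epsilon J$, with small constants $\eta\le c_2$ and $\epsilon$. Put
$$r^2=100C_0m^{2p+1},\qquad\rho^2=32c_1^2r^2K^{-2p},\qquad\mu_G=A^{-1}\rho e .$$
No coordinates are deleted, so condition 1 of Lemma 11 holds.

By (10), $\|\mu_G\|^2\le32r^2$, and (13) applies with $T=K$. For small $\eta$, all these instances therefore lie in $\Theta(\beta,m)$. This gives condition 2.

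In the singular case, (11) gives $\|\mu_G\|^2\lesssim\epsilon^{2p}r^2$. So $\|\mu_G\|\le r$ for small $\epsilon$.

In the regular case, (12) gives $\|\vartheta\|^2\le\rho^2/2$ for small $\epsilon$. So the component of $\rho e$ in $\ker B^\top$ has squared norm at least $\rho^2/2$. By (10), $\|\mu_G\|^2\ge c_1^{-2}K^{2p}\rho^2/2=16r^2$.

This gives condition 3, and Lemma 11 proves the claim. ∎

### 4.5 Proof of Theorem 3

**Common choices.** Take
$$K=c_2D,\quad D_1=\lceil K\rceil,\quad J=\eta\bar m,\quad r^2=100C_0\bar m^{2p+1},\quad\rho^2=C_1r^2J^{-2p}.$$
The risk is at most $r^2/100$ on both balls.

For singular $G$, put $\mu_G=A^{-1}\rho e$. By Lemma 10, we can choose $C_1=C_1(p,C_A)$ so that $4r\le\|\mu_G\|\lesssim r$. Apply (13) with $T=J$. For $\eta$ small in terms of $p,C_A,C_0,\beta_0$, the instance lies in $\Theta(\bar\beta,\bar m)$.

Fix this $\eta$. From now on, constants may also depend on $\beta,\beta_0,C_0$. Then
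$$J\asymp\rho^2\asymp\bar m,\qquad E_0\asymp\bar m^{1-2p}M^{2p}.$$

For regular $G$, the vector $\rho e-\vartheta$ lies in $\ker B^\top$. This space has dimension at least $D_1$, and $AA^\top$ acts on it as a scalar. Choose an orthonormal basis of it in which all coordinates of $\rho e-\vartheta$ are equal. Their fourth powers sum to at most $\rho^4/D_1\lesssim\bar m^2/D\le c^2$. Choose $c$ so small that this sum is at most $10^{-5}$ and that $J\le K$.

It remains to choose $M,L,\gamma$ and the signal for regular $G$. Both $M_1$ and $M_2$ are at most $\bar m$. So $M=\epsilon M_1$ and $M=\epsilon M_2$ satisfy $M\le J$ for small $\epsilon$.

**First bound.** Take $M=\epsilon M_1$ and $L=0$. For regular $G$, put $\mu_G=A^{-1}\vartheta$. Condition 1 holds by the preceding paragraph.

Lemma 10 and (13) with $T=M$ give
$$\sum_ii^{2\beta}\mu_{G,i}^2\lesssim M^{2\beta+2p}E_0\asymp M^{2\beta+4p}\bar m^{1-2p}=\epsilon^{2\beta+4p}m^{2\beta+2p+1}.$$
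Lemma 10 also gives $\|\mu_G\|^2\lesssim r^2(M/J)^{4p}$. For small $\epsilon$, the instance lies in $\Theta(\beta,m)$ and $\|\mu_G\|\le r$. Lemma 11 gives the first bound.

**Second bound.** Take $M=\epsilon M_2$ and $L=\lfloor J\rfloor$. Then
$$E_0^2/M\asymp\epsilon^{4p-1}. \tag{15}$$
For regular $G$ we want to take $\mu_G=0$, so we must be able to delete $\vartheta$ as well. We choose $\gamma$ to spread $\vartheta$ over many singular vectors, whatever $G$ is. The coupling in $B$ is modelled on the Caldeira–Leggett oscillator bath in physics.

Put
$$\omega(\tau)=1+\tau+\tau^2/n,\qquad\tau_i=(M/i)^{2p},\qquad\gamma_i^2=\frac{nM}{i^2\,\omega(\tau_i)}.$$

We first check (9). Since $2p>1$, we have $\sum_{i\ge1}i^{-2}\min(1,(i/T)^{2p})\le C(p)/T$ for $T\ge1$. Hence
$$\|\gamma\|^2\le nM\sum_ii^{-2}\min\big(1,(i/M)^{2p}\big)\le C(p)\,n .$$
Also $\tau_i/\omega(\tau_i)\le\min(1,n/\tau_i)\le\min(1,(ni/M)^{2p})$. Therefore
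$$\sum_ii^{-2p}\gamma_i^2=nM^{1-2p}\sum_i\frac{\tau_i}{i^2\omega(\tau_i)}\le C(p)\,n^2M^{-2p}\le C(p).$$
So (9) holds.

Let $(t,z,y)$ be a unit eigenvector of $B^\top B$ with eigenvalue $x$. Let $u=B(t,z,y)/\sqrt x$ be the corresponding left singular vector. Put $\tau=M^{2p}x$ and $\vartheta_u=\langle u,\vartheta\rangle=\langle u,\rho e\rangle$. Then
$$\vartheta_u^2=\rho^2\alpha^2t^2/x=nE_0t^2/\tau .$$

Suppose first that $x\ge L^{-2p}$, and let $i=\lceil x^{-1/(2p)}\rceil\le L$. Since $x\le\|B\|^2\lesssim1$, we have $\tau_i\asymp\tau$ and $|1-xi^{2p}|\lesssim1/i$. The $y_i$-coordinate of the eigenvalue equation is
$$i^{-2p}(y_i-\gamma_it)=xy_i,\qquad\text{that is,}\qquad\gamma_it=(1-xi^{2p})y_i .$$
As $|y_i|\le1$, we obtain $t^2\lesssim(i\gamma_i)^{-2}\asymp\omega(\tau)/(nM)$. Therefore
$$\vartheta_u^2\lesssim\frac{E_0}M\Big(\frac1\tau+1+\frac\tau n\Big).$$
Multiply by $\vartheta_u^2$, sum over an orthonormal eigenbasis, and use (12):
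$$\sum_{x\ge L^{-2p}}\vartheta_u^4\lesssim\frac{E_0}M\Big(M^{-2p}\|w\|^2+\|\vartheta\|^2+\frac{M^{2p}}n\|B^\top\vartheta\|^2\Big)\lesssim\frac{E_0^2}M .$$

For the remaining eigenvalues,
$$\sum_{x<L^{-2p}}\vartheta_u^2\le L^{-2p}\|w\|^2\lesssim E_0(M/J)^{2p}=\frac{E_0^2}{\rho^2}\lesssim\frac{E_0^2}M .$$

By (15), the fourth powers of all coordinates of $\vartheta$ sum to at most $10^{-5}$ when $\epsilon$ is small. Together with the bound for $\rho e-\vartheta$, this shows that $\mu_G=0$ satisfies condition 1 of Lemma 11. Conditions 2 and 3 are immediate. Lemma 11 gives the second bound. ∎

## 5. Prediction loss and kernel regression

Suppose that the goal is to estimate $f=A\mu$ by a vector $\hat f$, with loss $\|\hat f-f\|^2$. This is the weak norm of [1]. Define optimality with the rate $\delta^2m$, and adaptivity with the oracle risk $\min_{k\ge1}(\sum_{i>k}\lambda_i^2\mu_i^2+\delta^2k)$.

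**Theorem 12.** Theorems 1, 2(a) and 3 hold for this loss, and the algorithms use only products with $S=AA^\top$. In particular, for $p>1/2$ and $m\le c\sqrt D$, the complexity of adaptation is again of order $M_*^{p/(p+1)}$.

*Proof.* In Step 3, return $\hat f=SP(S)Y$, and require $\|SQ(S)Y\|^2<\hat m$ of the bracket. The argument of Section 3.4 then applies with $\theta_i$ in place of $\mu_i$ and the exponent $1$ in place of $2p+1$.

In Section 3.5 we have $q\ge4p$, so (2) gives $(j^{2p}x_i)^2Q(x_i)\lesssim1$. The new tolerance therefore also follows from (8).

For the lower bound, replace $\|\hat\mu\|$ and $\|\mu_G\|$ in Lemma 11 by $\|\hat f\|$ and $\|A\mu_G\|$. In Section 4.5, take $r^2=100C_0\bar m$ and $\rho=4r$.

In the singular case $\|A\mu_G\|=4r$ and $\|\mu_G\|^2\asymp\rho^2J^{2p}$. So the instance lies in $\Theta(\bar\beta,\bar m)$ for small $\eta$, by (13). In the regular case, (12) gives $\|A\mu_G\|\le\|\vartheta\|\le r$ for small $\epsilon$. The other estimates use only $J\asymp\rho^2\asymp\bar m$, which still holds. ∎

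With $S$ as the kernel matrix, this is fixed-design kernel regression with eigenvalues of order $i^{-2p}$ and sample size $D$. The condition $p>1/2$ says that this eigenvalue sequence is summable. In that regime, every adaptive method based on kernel matrix–vector products needs, in the worst case, a number of products polynomial in the sample size, even when the regression function is zero.

## References

1. G. Blanchard, M. Hoffmann, M. Reiß. Early stopping for statistical inverse problems via truncated SVD estimation. *Electron. J. Stat.* 12 (2018), 3204–3231.
2. G. Blanchard, M. Hoffmann, M. Reiß. Optimal adaptation for early stopping in statistical inverse problems. *SIAM/ASA J. Uncertain. Quantif.* 6 (2018). arXiv:1606.07702.
3. L. Hucker, M. Reiß. Early stopping for conjugate gradients in statistical inverse problems. arXiv:2406.15001.
4. G. Blanchard, P. Mathé. Discrepancy principle for statistical inverse problems with application to conjugate gradient iteration. *Inverse Problems* 28 (2012).
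5. B. Stankewitz. Smoothed residual stopping for statistical inverse problems via truncated SVD estimation. *Electron. J. Stat.* 14 (2020). arXiv:1909.13702.
6. A. Celisse, M. Wahl. Analyzing the discrepancy principle for kernelized spectral filter learning algorithms. *J. Mach. Learn. Res.* 22 (2021). arXiv:2004.08436.
7. T. Jahn, L. Pillaud-Vivien, A. Schertzer. Minimax-optimal early stopping for SGD via the discrepancy principle. arXiv:2609.11273.
8. M. Braverman, E. Hazan, M. Simchowitz, B. Woodworth. The gradient complexity of linear regression. arXiv:1911.02212.
9. M. Dereziński, E. N. Epperly, R. A. Meyer. The matrix-vector complexity of $Ax=b$. arXiv:2602.04842.
10. W. Swartworth, D. P. Woodruff. Optimal eigenvalue approximation via sketching. arXiv:2304.09281.
11. H. W. Engl, M. Hanke, A. Neubauer. *Regularization of Inverse Problems.* Kluwer, 1996.
12. M. Velikanov, D. Yarotsky. Tight convergence rate bounds for optimization under power law spectral conditions. arXiv:2202.00992.
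13. G. H. Golub, G. Meurant. *Matrices, Moments and Quadrature with Applications.* Princeton University Press, 2010.
14. D. Girard. A fast "Monte-Carlo cross-validation" procedure for large least squares problems with noisy data. *Numer. Math.* 56 (1989).
15. K. R. Davidson, S. J. Szarek. Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces*, Vol. I, 2001.
16. Yu. I. Ingster, I. A. Suslina. *Nonparametric Goodness-of-Fit Testing Under Gaussian Models.* Springer, 2003.
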